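\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\def\dd{{\mathrm d}}
\newcommand{\Hess}{\mathop{\rm Hess}\nolimits}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Diagonal metrics for de~Sitter and anti-de~Sitter spacetimes with two foliations of constant curvature}

\section*{Abstract}

Podolsk\'y and Hru\v{s}ka found eleven diagonal metrics for the (anti-)de~Sitter spacetime which are warped products of two 2-spaces of constant curvature. We drop the warped product structure and all symmetries, and require only that the two complementary families of coordinate 2-surfaces have constant curvature. When one family is umbilical we obtain a complete local classification into three classes. The first contains the eleven known metrics, the second has the Szekeres form, and in the third the two curvatures add up to $\Lambda/3$. Without umbilicity this sum rule is generic. If one family has constant curvature and satisfies an explicit non-degeneracy condition, then the other family has constant curvature automatically, and the sum is $\Lambda/3$. Conversely, one surface of each family can be prescribed. These two results hold in any dimension, and in four dimensions they give metrics depending on eight free functions of one variable. For both signs of $\Lambda$ we present elementary new metrics with their parametrizations of the hyperboloid.

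\section{Introduction}

Since the work of de~Sitter in 1917, the spacetimes of constant curvature ${K=\Lambda/3\neq0}$ have been written in many coordinate systems, mostly adapted to a ${1+3}$ splitting \cite{GP}. A century later, Podolsk\'y and Hru\v{s}ka \cite{PH} analyzed the family
\begin{equation}\label{PH}
\dd s^2=p^2\Big(-Q\,\dd t^2+\frac{\dd q^2}{Q}\Big)+\frac{\dd p^2}{P}+\frac{P}{|K|}\,\dd\phi^2,
\end{equation}
with ${Q=\epsilon_0-\epsilon_2q^2}$ and ${P=\epsilon_2-Kp^2}$, which has 3 subcases for ${\Lambda>0}$ and 8 for ${\Lambda<0}$. It is adapted to a ${2+2}$ splitting. The $(t,q)$-surfaces are umbilical with constant curvature $\epsilon_2/p^2$, and the $(p,\phi)$-surfaces are totally geodesic. It later served as a background for non-expanding type~D solutions \cite{PHG,HP}.

Several classification theorems cover (\ref{PH}). Warped product decompositions of space forms are known in every dimension and signature \cite{Nolker,Raj}, conformal ones were treated in \cite{Toj}, and all orthogonal separable coordinates are listed in \cite{BKM}. The foliations so obtained depend on finitely many parameters. Chion and Tojeiro \cite{CT} described, in Riemannian signature, all foliations by spheres with an integrable complement, but put no curvature condition on that complement. In three dimensions, orthogonal systems with one family of constant curvature go back to Ribaucour, Weingarten and Bianchi, see \cite{Eis}.

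Here we study all diagonal forms of the (anti-)de~Sitter metric,
\begin{equation}\label{diag}
\dd s^2=\big(\varepsilon_1H_1^2\dd x_1^2+\varepsilon_2H_2^2\dd x_2^2\big)+\big(\varepsilon_3H_3^2\dd x_3^2+\varepsilon_4H_4^2\dd x_4^2\big),
\end{equation}
where ${\varepsilon_m=\pm1}$ and each $H_m$ may depend on \emph{all four coordinates}. The surfaces with coordinates ${x=(x_1,x_2)}$ are called \emph{$F$-leaves}, and those with coordinates ${y=(x_3,x_4)}$ are called \emph{$G$-leaves}. Either family may be the timelike one. We ask when every leaf has constant curvature, that is, when the Gaussian curvatures have the form $K_F(y)$ and $K_G(x)$. The answer is governed by the \emph{sum rule}
\begin{equation}\label{sum}
K_F+K_G=\frac{\Lambda}{3}\,.
\end{equation}
Theorem~\ref{T1} classifies all cases with one umbilical family, and shows that (\ref{sum}) holds outside two explicit classes. Theorem~\ref{T2} shows that (\ref{sum}) is forced generically, even if constant curvature is assumed for \emph{one} family only. Theorem~\ref{T3} constructs the resulting metrics.

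Two tools are borrowed. The equations to which we are led are a singular case of the equations for compatible metrics, whose Lax pair is due to Ferapontov \cite{Fer} and Mokhov \cite{Mok}. We integrate them by the factorization method \cite{Kri,BD}, using a Lie algebra splitting of the kind studied in \cite{GS,Skr}. To our knowledge the classification, the necessity of (\ref{sum}), and the explicit metrics (\ref{ex1}) and (\ref{ex2}) are new.

Section~\ref{S2} fixes the notation. The umbilical subcases are classified in Section~\ref{S3}, and the generic case is solved in Section~\ref{S4}. Explicit parametrizations follow in Section~\ref{S5}. Two appendices count the free functions and show that our non-degeneracy condition is generic.

\section{The (anti-)de~Sitter spacetime in diagonal coordinates}\label{S2}

We represent the spacetime as the hyperboloid
\begin{equation}\label{hyp}
-Z_0^2+Z_1^2+Z_2^2+Z_3^2+({\rm sign}\,\Lambda)\,Z_4^2=1/K
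\end{equation}
in a flat five-dimensional space. All statements are local, all functions are smooth, and ${H_m\neq0}$. Indices $i,j$ belong to $F$, indices $\alpha,\gamma$ belong to $G$, and $m,n,s$ are arbitrary. There is no summation convention.

Put ${\beta_{mn}=\partial_mH_n/H_m}$ for ${m\neq n}$. The position vector $Z$ and the unit coordinate vectors $e_m$ obey
\begin{equation}\label{frame}
\partial_mZ=H_me_m,\quad \partial_me_n=\beta_{nm}e_m,\quad
\varepsilon_m\partial_me_m=-\sum_{s\neq m}\varepsilon_s\beta_{sm}e_s-KH_mZ .
\end{equation}
For any non-zero constants $\varepsilon_m$ and any $K$, the compatibility conditions of (\ref{frame}) are ${\partial_mH_n=\beta_{mn}H_m}$ and the Lam\'e equations (see, e.g., \cite{Mok})
\begin{align}
\partial_s\beta_{mn}&=\beta_{ms}\beta_{sn}\qquad(m,n,s\ \hbox{distinct}),\label{L1}\\
L_{mn}&\equiv\varepsilon_m\partial_m\beta_{mn}+\varepsilon_n\partial_n\beta_{nm}+\sum_{s\neq m,n}\varepsilon_s\beta_{sm}\beta_{sn}+KH_mH_n=0.\label{L2}
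\end{align}
They hold exactly when (\ref{diag}) has constant curvature $K$.

The condition ${L_{ij}=0}$ is the Gauss equation of an $F$-leaf,
\begin{equation}\label{gauss}
\sum_\alpha\varepsilon_\alpha\beta_{\alpha i}\beta_{\alpha j}=(K_F-K)H_iH_j .
\end{equation}
The leaf is \emph{umbilical} if $\beta_{\alpha i}/H_i$ does not depend on $i$. By (\ref{L1}), the Hessian of $H_\alpha$ on an $F$-leaf is diagonal, with
$$H_i\,(\Hess_FH_\alpha)^i{}_i=\varepsilon_i\partial_i\beta_{i\alpha}+\sum_{j\neq i}\varepsilon_j\beta_{ji}\beta_{j\alpha}.$$
The same holds with ${F\leftrightarrow G}$, so that ${L_{i\alpha}=0}$ reads
\begin{equation}\label{mixed}
\frac{(\Hess_FH_\alpha)^i{}_i}{H_\alpha}+\frac{(\Hess_GH_i)^\alpha{}_\alpha}{H_i}+K=0 .
\end{equation}

Given constants $K_F,K_G$ obeying (\ref{sum}), let $L^F_{mn}$ be $L_{mn}$ with ${\varepsilon_\alpha\to0}$, ${K\to K_F}$, and let $L^G_{mn}$ be $L_{mn}$ with ${\varepsilon_i\to0}$, ${K\to K_G}$. Then ${L=L^F+L^G}$. We call the metric \emph{split} if
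\begin{equation}\label{split}
L^F_{mn}=0=L^G_{mn}\qquad\hbox{for all } m\neq n .
\end{equation}
In particular, ${L^F_{ij}=0}$ and ${L^G_{\alpha\gamma}=0}$ say that all $F$-leaves have curvature $K_F$ and all $G$-leaves have curvature $K_G$.

\section{Subcases with an umbilical family}\label{S3}

\subsection{Reduced form of the metric}

Let the $F$-leaves be umbilical. Then $H_1/H_2$ does not depend on $y$, and after a change of the coordinates $x$,
\begin{equation}\label{umb}
\dd s^2=\frac{g_0+\varepsilon_3h_3^2\,\dd x_3^2+\varepsilon_4h_4^2\,\dd x_4^2}{w^2},\qquad g_0=\varepsilon_1\dd x_1^2+\varepsilon_2\dd x_2^2 .
\end{equation}
The following reduction is a coordinate counterpart of the description in \cite{CT}. With ${c_\alpha=\partial_\alpha w/h_\alpha}$ and ${b_{\alpha\gamma}=\partial_\alpha h_\gamma/h_\alpha}$ we have
$$\beta_{\alpha i}=-\frac{c_\alpha}{w},\quad \beta_{ij}=-\frac{\partial_iw}{w},\quad \beta_{i\alpha}=w\,\partial_i\frac{h_\alpha}{w},\quad \beta_{\alpha\gamma}=b_{\alpha\gamma}-c_\alpha\frac{h_\gamma}{w}.$$
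Equations (\ref{L1}) say that $c_\alpha$ and $b_{\alpha\gamma}$ depend only on $y$, and they supply the last of the relations
\begin{equation}\label{R1}
\partial_\alpha w=c_\alpha h_\alpha,\qquad \partial_\alpha h_\gamma=b_{\alpha\gamma}h_\alpha,\qquad \partial_\gamma c_\alpha=b_{\alpha\gamma}c_\gamma\qquad(\alpha\neq\gamma).
\end{equation}
By (\ref{gauss}), every $F$-leaf thus has constant curvature.

Let $T$ be the trace-free Hessian of $g_0$. Its kernel is the four-dimensional space
$$V=\{f=A+\langle B,x\rangle+C\langle x,x\rangle\}.$$
We choose $x$ to be stereographic coordinates on one leaf, so that ${Tw=0}$ there. Since ${H_1=H_2}$, equation (\ref{mixed}) shows that $\Hess_F(h_\alpha/w)$ is a pure trace, which means ${w\,Th_\alpha=h_\alpha Tw}$. With (\ref{R1}) this gives ${\partial_\alpha(Tw/w)=0}$. Hence \emph{$w,h_3,h_4$ are functions of $y$ with values in $V$}.

The space $V$ carries the constant scalar product
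$$f\cdot g=\langle\nabla f,\nabla g\rangle-\tfrac12(f\Delta g+g\Delta f),\qquad f\cdot f=\langle B,B\rangle-4AC .$$
The leaf metric ${g_F=g_0/w^2}$ satisfies
\begin{equation}\label{KF}
K_F=-w\cdot w,\qquad \Hess_F\frac{h_\alpha}{w}=\Big[(w\cdot w)\frac{h_\alpha}{w}-w\cdot h_\alpha\Big]g_F .
\end{equation}
The components $L_{12}$, $L_{i\alpha}$ and $L_{34}$ of (\ref{L2}) then become, in turn,
\begin{align}
w\cdot w+\varepsilon_3c_3^2+\varepsilon_4c_4^2+K&=0,\label{R2}\\
\varepsilon_\alpha\partial_\alpha c_\alpha+\varepsilon_\gamma b_{\gamma\alpha}c_\gamma+w\cdot h_\alpha&=0\qquad(\gamma\neq\alpha),\label{R3}\\
\varepsilon_3\partial_3b_{34}+\varepsilon_4\partial_4b_{43}+h_3\cdot h_4&=0.\label{R4}
\end{align}
Finally, the Gauss equation of the $G$-leaves gives
\begin{equation}\label{KG}
K_G=K+w\cdot w+\frac{w\,\big[(h_3\cdot h_4)\,w-(w\cdot h_4)\,h_3-(w\cdot h_3)\,h_4\big]}{h_3h_4}\,.
\end{equation}

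\subsection{The classification}

We write ${f\parallel g}$ for proportional elements of $V$.

\begin{theorem}\label{T1}
Let the $F$-leaves of the (anti-)de~Sitter metric (\ref{diag}) be umbilical. Every $G$-leaf has constant curvature if and only if, near each point of a dense open set and up to ${x_3\leftrightarrow x_4}$, the metric belongs to one of the classes in Table~\ref{tab}.
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}\hline
class & condition & geometry & freedom\\ \hline\hline
I & $h_3\parallel h_4$ & conformal product (\ref{I}) & constants\\ \hline
II & $h_4\parallel w$, \ $h_3\nparallel w$ & Szekeres form (\ref{II}), $K_G=K$ & functions\\ \hline
III & $h_3\cdot h_4=w\cdot h_3=w\cdot h_4=0$ & split, $K_F+K_G=K$ & functions\\ \hline
\end{tabular}
\caption{\small All subcases with umbilical $F$-leaves. The family (\ref{PH}) lies in class~I.}\label{tab}
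\end{table}

\begin{proof}
In class II, formula (\ref{KG}) gives ${K_G=K}$. In class III, $w\cdot w$ is constant by (\ref{R1}), and ${K_G=K+w\cdot w}$. In class I, (\ref{R1}) shows that the common direction of $h_3,h_4$ is constant. Thus ${h_\alpha=\theta_\alpha(y)\,v}$ and ${w=w_0+\varphi(y)\,v}$ with constant ${v,w_0\in V}$, and both $\theta_\alpha$ and $\varphi$ cancel from (\ref{KG}). This proves sufficiency.

For necessity, let $K_G$ be independent of $y$, and work on an open set where $w,h_3,h_4$ are pairwise non-parallel. We must show that the three scalar products vanish.

Write ${g_0=\dd u\,\dd\tilde u}$, with $u,\tilde u$ complex if necessary. Elements of $V$ become forms ${f=f_{00}+f_{10}u+f_{01}\tilde u+f_{11}u\tilde u}$ of bidegree $(1,1)$ on ${\mathbb{CP}^1\times\mathbb{CP}^1}$, and ${f\cdot f=4(f_{10}f_{01}-f_{00}f_{11})}$. So $f$ is irreducible if ${f\cdot f\neq0}$, and otherwise has one linear factor in each variable. Two non-parallel forms with a common factor span a space of reducible forms, and are therefore orthogonal. By (\ref{KG}), $K_G$ is one fixed rational function, with \emph{finitely many polar curves}.

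\emph{Step 1: ${h_3\cdot h_4=0}$.} Suppose not. By (\ref{R4}) we may assume ${b_{43}\neq0}$ on a smaller open set. Then ${\partial_4(h_3\cdot h_3)=2b_{43}\,h_3\cdot h_4\neq0}$, so after shrinking again $h_3$ is irreducible. Since ${\partial_4h_3=b_{43}h_4}$ is not parallel to $h_3$, the curve ${h_3=0}$ moves with $x_4$. Choose $y$ for which it is not a polar curve. Then $h_3$ divides the numerator in (\ref{KG}), but not $w$, and so
$$(h_3\cdot h_4)\,w-(w\cdot h_3)\,h_4=\lambda h_3$$
for a number $\lambda$. The scalar product with $h_3$ gives ${\lambda=0}$. Hence ${w\parallel h_4}$, a contradiction. We are left with
\begin{equation}\label{KG2}
K_G=K+w\cdot w-(w\cdot h_3)\frac{w}{h_3}-(w\cdot h_4)\frac{w}{h_4}\,.
\end{equation}

\emph{Step 2: ${w\cdot h_3=0}$.} Suppose not. Then $w$ and $h_3$ are coprime. As ${h_3\nparallel h_4}$, some irreducible factor $\Pi$ of $h_3$ divides neither $h_4$ nor $w$. By (\ref{KG2}), ${\Pi=0}$ is a polar curve, so on a smaller open set $\Pi$ can be taken independent of $y$. It then divides ${\partial_4h_3=b_{43}h_4}$, whence ${b_{43}=0}$. In the equation ${\partial_4K_G=0}$, the only term which can have a pole on ${\Pi=0}$ is now ${-c_4(w\cdot h_3)h_4/h_3}$. Hence ${c_4=0}$.

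We claim that also ${c_3=0}$ on an open subset. If ${w\cdot h_4\not\equiv0}$, this follows by the same argument with ${3\leftrightarrow4}$. If ${w\cdot h_4\equiv0}$, then
$$0=\partial_3K_G=c_3\,(w\cdot h_3)-w\,\partial_3\Big(\frac{w\cdot h_3}{h_3}\Big),$$
and evaluating at a complex point with ${w=0\neq h_3}$ gives ${c_3=0}$. With ${c_3=c_4=0}$, equation (\ref{R3}) yields ${w\cdot h_3=0}$, a contradiction.

By symmetry, ${w\cdot h_4=0}$ as well.
\end{proof}

\subsection{Explicit form of the three classes}

\noindent$\bullet$ \textbf{Class I.} Put ${f=w_0/v}$, ${k=-v\cdot v}$ and ${\mu=w_0\cdot v}$. By (\ref{KF}) and (\ref{R4}), the 2-metrics ${g_k=g_0/v^2}$ and ${g_{-k}=\sum\varepsilon_\alpha\theta_\alpha^2\dd x_\alpha^2}$ have curvatures $k$ and $-k$. Using also (\ref{R1}) and (\ref{R3}),
\begin{equation}\label{I}
\dd s^2=\frac{g_k+g_{-k}}{(f+\varphi)^2},\qquad \Hess f=-(kf+\mu)\,g_k,\qquad \Hess\varphi=(k\varphi-\mu)\,g_{-k},
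\end{equation}
while (\ref{R2}) fixes one constant. These are the known conformal products, cf.~\cite{Toj}. The family (\ref{PH}) is the case ${f=0=\mu}$, ${\varphi=1/p}$, ${k=\epsilon_2}$.

\medskip
\noindent$\bullet$ \textbf{Class II.} For ${h_4=\theta w}$, (\ref{R1}) gives ${\partial_3\theta=0}$ and ${b_{34}=\theta c_3}$. In the coordinate ${r=\int\theta\,\dd x_4}$ we have ${\partial_rw=c_4w}$ and ${\partial_rc_3=c_4c_3}$. Hence ${w=E/R}$, ${c_3=W/R}$ and ${c_4=-R_{,r}/R}$, with ${R=R(x_3,r)}$, ${E(x_3)\in V}$ and ${W=W(x_3)}$. The metric and (\ref{R2}) become
\begin{equation}\label{II}
\dd s^2=\varepsilon_4\dd r^2+\varepsilon_3H^2\dd x_3^2+\frac{R^2}{E^2}\,g_0,\qquad \varepsilon_4R_{,r}^2+KR^2+\varepsilon_3W^2+E\cdot E=0 .
\end{equation}
Equation (\ref{R3}) for ${\alpha=4}$ reads ${\varepsilon_4R_{,rr}+KR=0}$, so ${R_{,r}\neq0}$ on a dense set.

If ${W\neq0}$, then ${h_3=\partial_3w/c_3}$ gives ${H=\pm(R_{,3}-RE_{,3}/E)/W}$. If ${W\equiv0}$, we may take $E$ constant and ${R=R(r)}$. Then (\ref{R1}) and (\ref{R3}) give ${H=R\,(h/E+M)}$, where ${h(x_3)\in V}$ and $M(x_3,r)$ obeys ${\varepsilon_4RR_{,r}M_{,r}=E\cdot h+M\,E\cdot E}$. In both cases the remaining equations follow by differentiation. For timelike $r$ these are the two Szekeres families \cite{Sze}, with zero mass and a cosmological constant.

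\medskip
\noindent$\bullet$ \textbf{Class III.} By (\ref{KF}), ${L^F_{i\alpha}=0}$ is equivalent to ${w\cdot h_\alpha=0}$. Given this, (\ref{KG}) shows that (\ref{sum}) is equivalent to ${h_3\cdot h_4=0}$. Class III thus consists exactly of the split metrics with umbilical $F$-leaves. All of them are constructed in the next section.

\section{The generic case}\label{S4}

In this section the $F$-leaves and $G$-leaves may have \emph{any dimensions} ${k,l\geq2}$. Equations (\ref{frame})--(\ref{split}) remain valid, with $K_F$ the sectional curvature.

\subsection{Necessity of the sum rule}

For each $\alpha$ define
$$\rho=\Big(\frac{\beta_{\alpha2}}{\beta_{\alpha1}}\Big)^2,\qquad d=\Big(H_1\frac{\beta_{\alpha2}}{\beta_{\alpha1}}-H_2\Big)^2 .$$
We call the $F$-family \emph{non-degenerate} at a point if there, for every $\alpha$,
\begin{equation}\label{ND}
\beta_{\alpha1}\beta_{\alpha2}\neq0,\qquad \partial_1\partial_2\log\rho\neq0,\qquad
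J\equiv\partial_2\bigg[\frac{\partial_2(\rho^{-1}\partial_1d)}{\partial_1\partial_2\log\rho}\bigg]\neq0 .
\end{equation}
This is an open condition on a finite jet of one leaf and its normal frame. Appendix~B shows that it is generic in four dimensions.

\begin{theorem}\label{T2}
Let each $F$-leaf of a diagonal (anti-)de~Sitter metric have constant curvature $K_F(y)$, and let (\ref{ND}) hold at a point. Near that point, $K_F$ is the same for all leaves, all $G$-leaves have constant curvature ${K_G=K-K_F}$, and the metric is split.
\end{theorem}

Nothing is assumed here about the $G$-leaves. The first part of the proof adapts Bianchi's argument for triply orthogonal systems \cite{Eis}.

\begin{proof}
Put ${\kappa=K_F-K}$ and
$$f_i=\sum_\alpha\varepsilon_\alpha\beta_{\alpha i}^2-\kappa H_i^2,\qquad
p_{i\alpha}=\varepsilon_\alpha\partial_\alpha\beta_{\alpha i}+\sum_{\gamma\neq\alpha}\varepsilon_\gamma\beta_{\gamma\alpha}\beta_{\gamma i}-\kappa H_iH_\alpha .$$
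By (\ref{L1}) and (\ref{gauss}), ${\partial_jf_i=0}$ for ${j\neq i}$. Differentiating $f_i$ and (\ref{gauss}) along $x_\alpha$ gives
\begin{equation}\label{p}
\partial_\alpha f_i=2\beta_{\alpha i}\,p_{i\alpha}-H_i^2\,\partial_\alpha\kappa,\qquad
\beta_{\alpha j}\,p_{i\alpha}+\beta_{\alpha i}\,p_{j\alpha}=H_iH_j\,\partial_\alpha\kappa .
\end{equation}
Eliminating $p_{1\alpha}$ and $p_{2\alpha}$ we obtain
$$A\rho+B+Cd=0,\qquad A=\partial_\alpha f_1,\quad B=\partial_\alpha f_2,\quad C=\partial_\alpha\kappa .$$
On a leaf, $A$ depends only on $x_1$, $B$ only on $x_2$, and $C$ is constant. Apply $\partial_1$, divide by $\rho$, and apply $\partial_2$. The result is
$$A\,\partial_1\partial_2\log\rho+C\,\partial_2(\rho^{-1}\partial_1d)=0 .$$
Dividing by $\partial_1\partial_2\log\rho$ and applying $\partial_2$ again gives ${CJ=0}$. Hence ${C=0}$, and then ${A=B=0}$.

So $\kappa$ is constant. By (\ref{p}), first ${p_{1\alpha}=0}$ and then ${p_{j\alpha}=0}$ for all $j$. Set ${K_G=-\kappa}$. Then (\ref{gauss}) is ${L^G_{ij}=0}$, and ${p_{i\alpha}=0}$ is ${L^G_{i\alpha}=0}$. The latter says that
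$$\Hess_GH_1=-K_GH_1\,g_G$$
on each $G$-leaf with its metric $g_G$. By (\ref{L1}) the curvature operator of this leaf is diagonal, with some sectional curvatures $K_{\alpha\gamma}$. The Ricci identity now gives ${(K_{\alpha\gamma}-K_G)\,\partial_\gamma H_1=0}$. Since ${\beta_{\gamma1}\neq0}$, all ${K_{\alpha\gamma}=K_G}$. Thus ${L^G=0}$, and ${L^F=L-L^G=0}$.
\end{proof}

Some such condition as (\ref{ND}) is indispensable, because (\ref{PH}) violates (\ref{sum}) when ${\epsilon_2\neq0}$.

\subsection{Construction of all split metrics}

By \emph{principal coordinates} on a submanifold we mean coordinates in which both fundamental forms are diagonal. The normal bundle is then flat.

\begin{theorem}\label{T3}
Let $F_0$ and $G_0$ be submanifolds of the (anti-)de~Sitter spacetime of complementary dimensions, given in principal coordinates and meeting orthogonally at their common origin. Let them have constant curvatures $K_F$ and $K_G$ obeying (\ref{sum}). Near the origin they are the leaves ${y=0}$ and ${x=0}$ of exactly one coordinate system with a split diagonal metric. An $F$-leaf is umbilical at $x$ if and only if $F_0$ is, and similarly for $G$.
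\end{theorem}

\begin{proof}
\emph{The linear system.} Let $E_m,E_0$ be the standard basis of $\mathbb R^{k+l+1}$. Write ${u\wedge v=uv^T-vu^T}$ and
$$u_m=\sum_{s\neq m}\beta_{sm}E_s+H_mE_0,\qquad \mathcal Q={\rm diag}(z\varepsilon_i,\ \varepsilon_\alpha,\ zK_F+K_G),$$
\begin{equation}\label{lax}
M_i=\varepsilon_iz^{-1}(u_i\wedge E_i)\mathcal Q,\qquad M_\alpha=\varepsilon_\alpha(u_\alpha\wedge E_\alpha)\mathcal Q .
\end{equation}
The system ${\partial_m\Psi=M_m\Psi}$ is (\ref{frame}) with ${\varepsilon_i\to z\varepsilon_i}$ and ${K\to zK_F+K_G}$. This turns (\ref{L2}) into ${zL^F+L^G=0}$. Split metrics are therefore the same as systems (\ref{lax}) with ${H_m\neq0}$ which are compatible for all $z$.

Extend the unit coordinate vectors $e_\alpha$ of $G_0$ from the origin to a parallel normal frame on $F_0$. This defines $u_i^0(x)$ and $M_i^0(x)$. The Gauss--Codazzi equations of $F_0$, together with ${L^F_{ij}=0}$, make ${\partial_i\Phi=M_i^0\Phi}$ compatible for all $z$. Let $\Phi(x)$ be its solution with ${\Phi(0)=1}$. Define $u^0_\alpha(y)$ and $\tilde\Phi(y)$ from $G_0$ in the same way.

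\emph{Factorization.} Fix a circle ${|z|={\rm const}>0}$ on which $\mathcal Q$ is invertible, and work in the Banach algebra of real matrix Laurent series converging absolutely on it. The group ${\{g:\ g^T\mathcal Qg=\mathcal Q\}}$ has the Lie algebra ${\mathfrak g=\{S\mathcal Q:\ S^T=-S\}}$. Let $\mathfrak g_+$ consist of the elements for which $S$ has only non-negative powers of $z$, and $\mathfrak g_-$ of those with only negative powers. We have
$$[S\mathcal Q,S'\mathcal Q]=(S\mathcal QS'-S'\mathcal QS)\mathcal Q,\qquad g\,S\mathcal Q\,g^{-1}=gSg^T\mathcal Q .$$
As $\mathcal Q$ has degree one in $z$, $\mathfrak g_\pm$ are complementary closed subalgebras. By the inverse function theorem, near the origin there are unique smooth ${g_\pm(x,y)\in\exp\mathfrak g_\pm}$ close to $1$ with ${\Phi\tilde\Phi^{-1}=g_+^{-1}g_-}$. Set
\begin{equation}\label{fact}
\Psi=g_+\Phi=g_-\tilde\Phi .
\end{equation}

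\emph{Existence.} The second expression shows that $\partial_i\Psi\,\Psi^{-1}$ lies in $\mathfrak g_-$. The first shows that it equals the $\mathfrak g_-$-part of $g_+M_i^0g_+^{-1}$, namely
$$\varepsilon_iz^{-1}\big(\Gamma u_i^0\wedge\Gamma E_i\big)\mathcal Q,\qquad \Gamma=g_+|_{z=0}.$$
Since $\mathcal Q|_{z=0}$ annihilates $E_i$, we have ${\Gamma E_i=E_i}$. So this matrix has the form (\ref{lax}), with ${u_i=\Gamma u_i^0}$ modulo $E_i$. Likewise $\lim_{z\to\infty}\mathcal Q/z$ annihilates $E_\alpha$, so ${\tilde\Gamma=g_-|_{z=\infty}}$ fixes $E_\alpha$. Then $\partial_\alpha\Psi\,\Psi^{-1}$ has the form (\ref{lax}), with ${u_\alpha=\tilde\Gamma u_\alpha^0}$ modulo $E_\alpha$.

This system is compatible on the circle, hence for all $z$. For ${y=0}$ we have ${g_+=1}$, because ${\Phi\in\exp\mathfrak g_-}$, and for ${x=0}$ we have ${g_-=1}$. The initial data are thus reproduced, and ${H_m\neq0}$ near the origin. Integrating (\ref{frame}) from the given frame at the origin yields the required coordinates.

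\emph{Uniqueness.} For any split metric with these leaves, let $\Psi$ solve its linear system with ${\Psi(0)=1}$. Then $\Psi\Phi^{-1}$ equals $1$ at ${y=0}$, and its logarithmic $y$-derivatives $M_\alpha$ lie in $\mathfrak g_+$. So it lies in $\exp\mathfrak g_+$. Similarly ${\Psi\tilde\Phi^{-1}\in\exp\mathfrak g_-}$, and $\Psi$ is given by (\ref{fact}).

Finally, an $F$-leaf is umbilical when the $u_i$ are parallel modulo the span of all $E_j$. The invertible map $\Gamma$ fixes that span, so it preserves this property and its negation.
\end{proof}

In four dimensions with ${K_FK_G\neq0}$, each initial surface depends on four free analytic functions of one variable (Appendix~A). We thus obtain \emph{eight free functions}, with neither family umbilical. If ${K_G=0}$ we may take $F_0$ totally geodesic, and similarly for ${K_F=0}$. Hence every real pair obeying (\ref{sum}) occurs. For example, a region of the de~Sitter universe can be foliated by pieces of $AdS_2$ and $S^2$ of fixed radii.

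Class III is obtained by taking $F_0$ umbilical. This is possible whenever $G_0$ has a tangent vector of squared norm $-K_G$, which serves as the mean curvature vector of $F_0$.

\section{New parametrizations of the (anti-)de~Sitter spacetime}\label{S5}

Both of the following families exist for either sign of $\Lambda$, and we verify them directly.

\subsection{Subcase with one umbilical family}

For non-zero constants $A,B,\mu_1,\mu_2$ consider
\begin{equation}\label{ex1}
\dd s^2=\frac{-\dd x_1^2+\dd x_2^2+\mu_1^2\sin^2\!\theta_1\,\dd x_3^2+\mu_2^2\sin^2\!\theta_2\,\dd x_4^2}{(A\cos\theta_1+B\cos\theta_2)^2},
\end{equation}
where ${\theta_1=x_1-x_3}$ and ${\theta_2=x_2-x_4}$. Its leaves have the curvatures
$$K_F=A^2-B^2,\qquad K_G=-A^2/\mu_1^2-B^2/\mu_2^2 .$$
The second value is read off in the coordinates $\mu_i\cos\theta_i$. We choose the constants so that (\ref{sum}) holds.

Let $P_1(x_3)$ be a unit-speed worldline of acceleration $\mu_1$ in the unit $AdS_2$. Let $P_2(x_4)$ be a unit-speed circle of geodesic curvature $\mu_2$ in the unit $S^2$. In their flat three-dimensional ambient spaces, ${P_i''=-P_i+\mu_iN_i}$ with unit normals obeying ${N_1'=\mu_1P_1'}$ and ${N_2'=-\mu_2P_2'}$. In the direct sum of these spaces put
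$$X=\sum_{i=1}^2(\cos\theta_i\,P_i+\sin\theta_i\,P_i'),\qquad
C=A\Big(\frac{N_1}{\mu_1}-P_1\Big)+B\Big(\frac{N_2}{\mu_2}+P_2\Big).$$
The vector $X$ is null, and $\langle\dd X,\dd X\rangle$ is the numerator of (\ref{ex1}). The vector $C$ is constant, with ${\langle C,C\rangle=-K}$ and ${\langle C,X\rangle=A\cos\theta_1+B\cos\theta_2}$. Therefore
$$Z=\frac{X}{\langle C,X\rangle}+\frac{C}{K}$$
lies on the hyperboloid (\ref{hyp}) in $C^\perp$ and induces (\ref{ex1}). Each of $H_3$, $H_4$ and $H_3/H_4$ depends on $x$, so this metric is in class III and in neither of the other two.

\subsection{Subcase with no umbilical family}\label{S52}

Take constants ${R_1,R_2\neq0}$ and ${\nu\neq0,\pm1}$. Put ${\theta=x_3+\nu x_1}$, ${\vartheta=x_4+\nu x_2}$ and ${L_i=(\nu^2-1)R_i}$. The metric is
\begin{equation}\label{ex2}
\dd s^2=\frac{-L_1^2\cosh^2\!\theta\,\dd x_1^2+L_2^2\cos^2\!\vartheta\,\dd x_2^2+L_1^2\sinh^2\!\theta\,\dd x_3^2+L_2^2\sin^2\!\vartheta\,\dd x_4^2}{\Omega^2},
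\end{equation}
$$\Omega=1+\tfrac14K\big[R_1^2(\cosh^2\!\theta-\nu^2\sinh^2\!\theta)+R_2^2(\cos^2\!\vartheta+\nu^2\sin^2\!\vartheta)\big].$$
With ${\psi=x_1+\nu x_3}$ and ${\chi=x_2+\nu x_4}$, it corresponds to the parametrization
\begin{align*}
Z_0&=R_1(\nu\sinh\theta\cosh\psi-\cosh\theta\sinh\psi)/\Omega,\\
Z_1&=R_1(\cosh\theta\cosh\psi-\nu\sinh\theta\sinh\psi)/\Omega,\\
Z_2&=R_2(\cos\vartheta\cos\chi+\nu\sin\vartheta\sin\chi)/\Omega,\\
Z_3&=R_2(\nu\sin\vartheta\cos\chi-\cos\vartheta\sin\chi)/\Omega,\\
Z_4&=|K|^{-1/2}\,(2-\Omega)/\Omega .
\end{align*}
Indeed, ${X=\Omega\,(Z_0,\ldots,Z_3)}$ are stereographic coordinates, with ${\Omega=1+\frac14K\langle X,X\rangle}$. Differentiation shows that the Minkowski metric $\langle\dd X,\dd X\rangle$ is the numerator of (\ref{ex2}).

On the $F$-leaves use ${t_1=L_1\sinh\theta/\nu}$ and ${t_2=L_2\sin\vartheta/\nu}$. On the $G$-leaves use ${s_1=L_1\cosh\theta}$ and ${s_2=L_2\cos\vartheta}$. The leaf metrics are ${(-\dd t_1^2+\dd t_2^2)/\Omega^2}$ and ${(\dd s_1^2+\dd s_2^2)/\Omega^2}$, where
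$$\Omega=D-\nu^2\eta\,(-t_1^2+t_2^2)=D'+\eta\,(s_1^2+s_2^2),\qquad \eta=\frac{K}{4(1-\nu^2)},$$
$$D=1+\tfrac14K(R_1^2+R_2^2),\qquad D'=1+\tfrac14K\nu^2(R_1^2+R_2^2).$$
Hence ${K_F=-4\nu^2\eta D}$ and ${K_G=4\eta D'}$, and their sum is $K$.

In the stereographic chart, every leaf is a product of two curves of non-zero curvature lying in orthogonal planes. In the spatial plane these are epicycloids and hypocycloids. Such a product is not umbilical, and umbilicity is conformally invariant. The metric is manifestly invariant under the boost ${\partial_1-\nu\partial_3}$ and the rotation ${\partial_2-\nu\partial_4}$.

\section{Summary and conclusions}

The eleven warped products (\ref{PH}) belong to an infinite-dimensional set of diagonal (anti-)de~Sitter metrics with two foliations of constant curvature. If one foliation is umbilical, Table~\ref{tab} is the complete local list. If one foliation is non-degenerate, its constant curvature forces that of the other, with ${K_F+K_G=\Lambda/3}$. All these non-degenerate metrics, and all metrics of class III, are obtained from two initial surfaces by Theorem~\ref{T3}. The metrics (\ref{ex1}) and (\ref{ex2}) are elementary examples which are not warped products of their leaves.

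We have not classified the exceptional metrics for which neither family is umbilical and both violate (\ref{ND}). Nor have we studied the maximal domains of the new coordinates.

\section*{Appendix A: Freedom in the initial surfaces}

Let ${k=l=2}$ and ${K_G\neq0}$. Regard ${V_i=(\beta_{3i},\beta_{4i},H_i)}$ as vectors in $\mathbb R^3$ with the scalar product ${\rm diag}(\varepsilon_3,\varepsilon_4,K_G)$. The equations of $F_0$ are ${L^F_{12}=0}$ and
$$\partial_2V_1=\beta_{21}V_2,\qquad \partial_1V_2=\beta_{12}V_1,\qquad V_1\cdot V_2=0 .$$
They imply that ${V_i\cdot V_i}$ depends only on $x_i$. We consider the open case in which both norms are non-zero, so that $F_0$ is not umbilical. Rescaling the coordinates gives ${V_i\cdot V_i=\delta_i=\pm1}$, which fixes them up to signs and shifts.

Complete the frame by $N$ with ${N\cdot N=\delta_0=\pm1}$, and put ${\delta=\delta_1\delta_2}$. Then
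$$\partial_1V_1=-\delta\beta_{12}V_2+r_1N,\qquad \partial_2V_2=-\delta\beta_{21}V_1+r_2N$$
for some functions $r_i$. The compatibility conditions of this frame, followed by ${L^F_{12}=0}$, are
$$\partial_2r_1=\delta\beta_{12}r_2,\qquad \partial_1r_2=\delta\beta_{21}r_1,\qquad \delta_2\partial_1\beta_{21}+\delta_1\partial_2\beta_{12}+\delta_0r_1r_2=0,$$
$$\varepsilon_1\partial_1\beta_{12}+\varepsilon_2\partial_2\beta_{21}+K_FH_1H_2=0 .$$
The line ${x_1+2x_2=0}$ is non-characteristic for all choices of signs. Prescribe analytic $\beta_{12},\beta_{21},r_1,r_2$ on it, choose a frame with ${H_i\neq0}$ at the origin, and integrate the frame along the line. The Cauchy--Kovalevskaya theorem then solves the four equations together with the transversal frame equation. The tangential frame equation propagates by the three compatibility conditions. So $F_0$ depends on four free functions, and the same holds for $G_0$ when ${K_F\neq0}$.

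\section*{Appendix B: Genericity of the non-degeneracy condition}

We first exhibit one non-degenerate leaf. Take an $F$-leaf of (\ref{ex2}) with ${DD'\neq0}$. On it, $s_i$ is a function of $x_i$ alone, so we may test (\ref{ND}) by differentiating with respect to $s_i$. With ${H_i=s_i/\Omega}$, ${H_3=\partial_3s_1/\Omega}$ and ${H_4=\partial_4s_2/\Omega}$ we find
$$\beta_{2+j,\,i}=\delta_{ij}-2\eta s_is_j/\Omega,\qquad V_i\cdot V_i=1 .$$
Rotate the normal frame by a constant angle, so that each new normal has the form ${\omega_1e_3+\omega_2e_4}$ with ${\omega_1\omega_2\neq0}$. This is allowed in Theorem~\ref{T3}, since it amounts to rotating $G_0$ about the origin. For such a normal,
$$\rho=\frac{U_2^2}{U_1^2},\qquad d=\frac{\ell^2}{U_1^2},\qquad U_i=\omega_i\Omega-2\eta\,\xi s_i,$$
where ${\xi=\omega_1s_1+\omega_2s_2}$ and ${\ell=\omega_2s_1-\omega_1s_2}$. The conic
$$U_1=\omega_1\big[D'+\eta(s_2^2-s_1^2)\big]-2\eta\omega_2s_1s_2=0$$
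is irreducible and differs from ${U_2=0}$. So $\partial_1\partial_2\log\rho$ has a double pole on it, and does not vanish identically.

Suppose that ${J\equiv0}$. Then ${A=-\partial_2(\rho^{-1}\partial_1d)/\partial_1\partial_2\log\rho}$ is a rational function of $s_1$ alone, and so is $\rho^{-1}\partial_1(A\rho+d)$. Thus $\partial_1(A\rho+d)$ has no triple pole on the conic, which requires ${AU_2^2+\ell^2=0}$ there. The identity ${\omega_1U_2-\omega_2U_1=2\eta\xi\ell}$ turns this into
$$A(s_1)=-\frac{\omega_1^2}{4\eta^2\xi^2}\qquad\hbox{on } U_1=0 .$$
At the two points of the conic over a general $s_1$, the values of $\xi$ are distinct and have the sum ${2s_1/\omega_1\neq0}$. Their squares differ, which is a contradiction. Hence (\ref{ND}) holds on a dense open subset of this leaf.

Finally, the finite jets of the surfaces in Appendix~A are parametrized by a frame and by the jets of the Cauchy data. The quantities in (\ref{ND}) are rational in these parameters. After complexification, constant rescalings of $x_i$, $H_i$ and $\beta_{\alpha i}$ identify all choices of signs and all non-zero values of $K_F,K_G$, and they preserve (\ref{ND}). Since the sign of $N$ is free, the parameter space may be taken to be the product of $SO(3,\mathbb C)$ with a vector space, which is irreducible. One example therefore shows that (\ref{ND}) holds on a dense open set of these jets whenever ${K_FK_G\neq0}$.

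\begin{thebibliography}{99}\small
\bibitem{GP} J.~B.~Griffiths and J.~Podolsk\'y, \emph{Exact Space-Times in Einstein's General Relativity}, Cambridge University Press (2009).
\bibitem{PH} J.~Podolsk\'y and O.~Hru\v{s}ka, Yet another family of diagonal metrics for de~Sitter and anti-de~Sitter spacetimes, arXiv:1703.01367.
\bibitem{PHG} J.~Podolsk\'y, O.~Hru\v{s}ka and J.~B.~Griffiths, Non-expanding Pleba\'nski--Demia\'nski space-times, arXiv:1804.01519.
\bibitem{HP} O.~Hru\v{s}ka and J.~Podolsk\'y, Interpreting $A$ and $B$-metrics with $\Lambda$ as gravitational field of a tachyon in (anti-)de~Sitter universe, arXiv:1808.03508.
\bibitem{Nolker} S.~N\"olker, Isometric immersions of warped products, Diff. Geom. Appl. \textbf{6} (1996) 1.
\bibitem{Raj} K.~Rajaratnam, Warped products and spaces of constant curvature, arXiv:1404.2547.
\bibitem{Toj} R.~Tojeiro, Conformal immersions of warped products, Geom. Dedicata \textbf{128} (2007) 17.
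\bibitem{BKM} A.~V.~Bolsinov, A.~Yu.~Konyaev and V.~S.~Matveev, Orthogonal separation of variables for spaces of constant curvature, arXiv:2212.01605.
\bibitem{CT} S.~Chion and R.~Tojeiro, Ribaucour partial tubes and hypersurfaces of Enneper type, arXiv:2105.13842.
\bibitem{Eis} L.~P.~Eisenhart, \emph{A Treatise on the Differential Geometry of Curves and Surfaces}, Ginn (1909).
\bibitem{Fer} E.~V.~Ferapontov, Compatible Poisson brackets of hydrodynamic type, J.~Phys.~A \textbf{34} (2001) 2377.
\bibitem{Mok} O.~I.~Mokhov, Compatible metrics of constant Riemannian curvature: local geometry, nonlinear equations and integrability, arXiv:math/0201280.
\bibitem{Kri} I.~M.~Krichever, An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation, Soviet Math. Dokl. \textbf{22} (1980) 79.
\bibitem{BD} D.~Brander and J.~Dorfmeister, Generalized DPW method and an application to isometric immersions of space forms, arXiv:math/0604247.
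\bibitem{GS} I.~Z.~Golubchik and V.~V.~Sokolov, Compatible Lie brackets and integrable equations of the principal chiral model type, Funct. Anal. Appl. \textbf{36} (2002) 172.
\bibitem{Skr} T.~Skrypnyk, ``Doubled'' generalized Landau--Lifshitz hierarchies and special quasigraded Lie algebras, arXiv:nlin/0403046.
\bibitem{Sze} P.~Szekeres, A class of inhomogeneous cosmological models, Commun. Math. Phys. \textbf{41} (1975) 55.
\end{thebibliography}

\end{document}
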